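\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\tail}{\overline{\Phi}}
\newcommand{\pf}[1]{\vskip.15in\noindent{\bf Proof of #1.}}

\begin{document}
\title{Optimal concentration inequalities from Stein's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact worst-case tail probabilities in Chatterjee's concentration theorem for exchangeable pairs, for all parameters and all deviations, and the best constant in its moment inequality for every real exponent. For the nonlinear variance bounds of Chatterjee and Dey, we find the worst-case tail up to a constant factor.
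\end{abstract}
\maketitle

\section{Introduction and results}
The method of exchangeable pairs \cite{stein86} became a tool for concentration of measure in the work of Chatterjee \cite{chatterjee05, chatterjee07}. His main theorem \cite[Theorem 1.5]{chatterjee07} attaches a variance proxy $\Delta(X)$ to a centered statistic $f(X)$. If $\Delta(X)\le Bf(X)+C$ with $B,C\ge0$, and an exponential integrability condition holds, it gives
\begin{equation}\label{old}
\pp\{f(X)\ge t\}\le e^{-t^2/(2C+2Bt)},\qquad \pp\{f(X)\le -t\}\le e^{-t^2/2C}.
\end{equation}
It also bounds the even moments of $f(X)$ by moments of $\Delta(X)$. In this paper we replace the right sides of \eqref{old} by the smallest possible functions of $B$, $C$ and $t$, and we find the best moment constants. We also remove the integrability condition and allow the bound on $\Delta(X)$ to be nonlinear.

We begin with two examples. The abstract theorem comes next, and the section closes with a comparison with earlier work. Section \ref{proofs} contains the proofs. Throughout, $\varphi$ and $\Phi$ are the standard gaussian density and distribution function, and $\tail=1-\Phi$.

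\subsection{The matching problem}
Let $\pi$ be a uniform random permutation of $\{1,\ldots,n\}$ and let $X=\sum_i a_{i\pi(i)}$, where the numbers $a_{ij}\in[0,1]$ are not all zero.
\begin{prop}\label{match}
For all $t>0$,
\begin{align*}
\pp\{X-\ee(X)\ge t\}&\le \frac{e^2}{2}\,\tail\biggl(\frac{t}{\sqrt{2\ee(X)+t}}\biggr),\\
\pp\{X-\ee(X)\le -t\}&\le \frac{e^2}{2}\,\tail\biggl(\frac{t}{\sqrt{2\ee(X)}}\biggr).
\end{align*}
\end{prop}
\noindent The bounds obtained from \eqref{old} have $e^{-x^2/2}$ in place of $\frac12e^2\tail(x)$. For large $x$ we gain a factor of order $1/x$.

\subsection{The Curie-Weiss model}
Let $\sigma\in\{-1,1\}^n$ have probability proportional to $\exp(\frac{\beta}{n}\sum_{i<j}\sigma_i\sigma_j+\beta h\sum_i\sigma_i)$, and let $m=\frac1n\sum_i\sigma_i$. The same gain is available here at every temperature.
\begin{prop}\label{curie}
For all $\beta\ge0$, $h\in\rr$ and $t>0$,
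\[
\pp\biggl\{|m-\tanh(\beta m+\beta h)|\ge\frac\beta n+\frac t{\sqrt n}\biggr\}\le e^2\,\tail\biggl(\frac{t}{\sqrt{2+2\beta}}\biggr).
\]
\end{prop}
\noindent These propositions use only estimates already made in \cite{chatterjee07}. They illustrate the general theorem, and we do not claim that they are optimal for these particular models.

\subsection{The abstract result}
The setting is that of \cite{chatterjee07}. We have an exchangeable pair $(X,X')$ in a separable metric space $\xx$, and square-integrable $F(X,X')$ and $f(X)$ with $F(X,X')=-F(X',X)$ and $\ee(F(X,X')\mid X)=f(X)$ a.s. Write
\[
Y=f(X),\qquad Y'=f(X'),\qquad \Delta=\tfrac12\ee\bigl(|(Y-Y')F(X,X')|\,\big|\,X\bigr).
\]
Call the pair {\it elementary} if $\xx$ is a finite subset of $\rr$, $f(x)=x$, and $F(x,x')=(x-x')/\varepsilon$ for some $\varepsilon>0$. All our lower bounds come from elementary pairs, so they persist under Stein's linear regression condition.

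We now define the optimal tail function. Let
\begin{equation}\label{quad}
\psi(y)=Ay^2+By+C,\qquad A<\tfrac12,\quad B\in\rr,\quad C>0.
\end{equation}
Let $I$ be the component of $\{\psi>0\}$ containing $0$, and let $l=\inf I$. For $y\in I$ put
\[
\rho(y)=\exp\biggl(-\int_0^y\frac{x\,dx}{\psi(x)}\biggr),\qquad R(y)=\frac1{\rho(y)}\int_l^y\frac{\rho(x)}{\psi(x)}\,dx.
\]
Given $t>0$, put
\begin{equation}\label{su}
s=t-\frac{2\psi(t)}t,\qquad u=\frac{\sqrt{(t+2B)^2+8(1-2A)C}-(t+2B)}{2(1-2A)},
\end{equation}
and define
\[
T_{A,B,C}(t)=\begin{cases}
u/(t+u)&\text{if $t\in I$ and $s\le -u$,}\\[2pt]
\bigl(1+tR(s)+\psi(t)R'(s)\bigr)^{-1}&\text{if $t\in I$ and $s>-u$,}\\[2pt]
0&\text{if $t\notin I$.}
\end{cases}
\]
In the second case we shall see that $s\in I$ and $R'(s)=(1+sR(s))/\psi(s)$.

\begin{thm}\label{main}
In the setting above, the following hold.
\begin{enumerate}
\item[$(i)$] If $\Delta\le\psi(Y)$ a.s., with $\psi$ as in \eqref{quad}, then for all $t>0$,
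\[
\pp\{Y\ge t\}\le T_{A,B,C}(t)\quad\text{and}\quad\pp\{Y\le-t\}\le T_{A,-B,C}(t).
\]
For every $A$, $B$, $C$ and $t$, each bound equals the supremum of its left side over the elementary pairs satisfying the hypothesis.
\item[$(ii)$] Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\psi(y)/y^\alpha$ positive and nonincreasing on $(0,\infty)$ for some $\alpha\in[0,2)$. Let $t_0>0$ solve $\psi(t_0)=t_0^2$. If $\Delta\le\psi(|Y|)$ a.s., then for all $t\ge t_0$,
\[
\pp\{|Y|\ge t\}\le K_\alpha\,\frac{t_0}{t}\exp\biggl(-\int_{t_0}^t\frac{y\,dy}{\psi(y)}\biggr),
\]
where $K_\alpha$ depends only on $\alpha$. For every such $\psi$ and $t$, some elementary pair with $\Delta\le\psi(|Y|)$ satisfies the reverse inequality with $1/K_\alpha$ in place of $K_\alpha$.
\item[$(iii)$] For every real $p>2$,
\[
\ee|Y|^p\le\max\{2,\,p-1\}^{p/2}\,\ee(\Delta^{p/2}),
\]
and the constant is best possible, even for elementary pairs. For $p=2$ the best constant is $1$. For $0<p<2$ no finite constant exists.
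\end{enumerate}
\end{thm}
\noindent The hypothesis of \eqref{old} is the case $A=0$, $B\ge 0$ of part $(i)$; if $C=0$ then $Y=0$. Note that the best constant in $(iii)$ jumps at $p=2$. The following consequence of $(i)$ is convenient in applications.

\begin{cor}\label{gauss}
If $\Delta\le BY+C$ a.s., with $B\ge0$ and $C>0$, then for all $t>0$,
\[
\pp\{Y\ge t\}\le\frac{e^2}2\,\tail\biggl(\frac t{\sqrt{C+Bt}}\biggr),\qquad
\pp\{Y\le-t\}\le\frac{e^2}2\,\tail\biggl(\frac t{\sqrt C}\biggr).
\]
Moreover, $T_{0,B,C}(t)\sim\frac12e^2\,\pp\{G\ge t\}$ as $t\to\infty$, where $G$ is $N(0,C)$ if $B=0$, and a centered gamma variable of shape $C/B^2$ and scale $B$ if $B>0$. In particular, taking $B=0$, the constant $e^2/2$ cannot be lowered.
\end{cor}

We do not determine the optimal tail for $A\ge1/2$, where the behavior is different. For $A=1/2$ and $B=0$, the law with density proportional to $\rho/\psi$ has tail of order $t^{-3}$. But Lemma \ref{chain} below gives a pair on $\{-t,0,t\}$ with $\Delta\le\psi(Y)$ and $\pp\{Y=t\}=\pp\{Y=-t\}=C/(t^2+2C)$.

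\subsection{Simplest example}
Suppose that $\Delta\le1$. Then $R=\Phi/\varphi$, and the optimal bound is
\begin{equation}\label{T0}
T_{0,0,1}(t)=\begin{cases}
\frac18\bigl(\sqrt{t^2+8}-t\bigr)^2&\text{if $0<t\le1$,}\\[4pt]
\Bigl(2+2\bigl(t-\frac1t\bigr)\dfrac{\Phi(t-2/t)}{\varphi(t-2/t)}\Bigr)^{-1}&\text{if $t>1$.}
\end{cases}
\end{equation}
For $t\le1$ it is attained by a two-point law. For $t>1$ it is approached by birth and death chains that use a fine grid below $t-2/t$ and reach $t$ by a single jump.

A sum of independent random signs, with weights whose squares add up to $1$, has $\Delta=1$ when one sign is resampled. For these sums, Bentkus and Dzindzalieta \cite{bd15} showed that the best constant in front of $\tail(t)$ is $3.178\ldots$. Passing to all exchangeable pairs with $\Delta\le1$ raises it only to $e^2/2=3.694\ldots$.

\subsection{Stein's method}
For $A=0$ and $B>0$, Mackey, Jordan, Chen, Farrell and Tropp \cite[Theorem 4.1]{mackey14} extended Chatterjee's argument to matrices and stated the sharper upper tail bound that it yields. In the scalar case this bound is $e^{-t/B}(1+Bt/C)^{C/B^2}$, which is our $\rho(t)$. The optimal bound has order $\rho(t)/t$.

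Chatterjee and Dey \cite[Theorem 2]{cd10} introduced the hypothesis of part $(ii)$. Under additional smoothness and moment assumptions they proved the bound $c\exp(-t^2/2\psi(t))$. Part $(ii)$ implies this, because its integral is at least $t^2/2\psi(t)-1/2$. For $\psi(y)=By^\alpha+C$ with $B>0$, it multiplies their exponent asymptotically by $2/(2-\alpha)$.

The inequality in $(iii)$ is due to Chatterjee for even integers $p$. For linear $F$ it was extended in \cite[Section 7]{mackey14} to real $p\ge3$, and with a larger constant to $2<p<3$. What we add in $(iii)$ is the constant for $2<p<3$ and the lower bounds.

The densities proportional to $\rho/\psi$ with quadratic $\psi$ form the Pearson family, whose connection with Stein's method goes back to \cite{stein86}. When an exact integration by parts formula is available, tail comparisons with these laws were proved by Eden and Viens \cite{ev10}, also under the condition $A<1/2$; see also Saumard \cite{saumard19}. An exchangeable pair may have large jumps and has no such formula.

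\subsection{Concentration inequalities}
The idea of recovering the factor $1/t$ by using truncated powers in place of exponentials comes from the work of Eaton \cite{eaton74}, Pinelis \cite{pinelis94, pinelis98} and Bentkus \cite{bentkus04} on independent sums and martingales. In that theory, squares lead to the constant $e^2/2$ and cubes to $2e^3/9$. Our optimal test function is a particular combination of a truncated square and a truncated cube; see \eqref{cubic}.

\section{Proofs}\label{proofs}
We first derive the two examples from Corollary \ref{gauss}.

\pf{Proposition \ref{match}}
Compose $\pi$ with the transposition of two independent uniform indices to get $X'$, and take $F=n(X-X')/2$. It is shown in the proof of \cite[Proposition 1.1]{chatterjee07} that $Y=X-\ee(X)$ and $\Delta\le Y+2\ee(X)$. Apply Corollary \ref{gauss}. \hfill$\Box$

\pf{Proposition \ref{curie}}
Obtain $\sigma'$ by one step of the Gibbs sampler, and take $F=\sum_i(\sigma_i-\sigma_i')$. The proof of \cite[Proposition 1.3]{chatterjee07} gives $|F|\le2$, $|Y-Y'|\le2(1+\beta)/n$ and $|Y-m+\tanh(\beta m+\beta h)|\le\beta/n$. Apply Corollary \ref{gauss} with $B=0$ and $C=2(1+\beta)/n$. \hfill$\Box$
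\vskip.15in

The theorem needs two lemmas, one for upper bounds and one for lower bounds. Call a pair $(h,g)$ of measurable functions on an interval {\it admissible} if $g\ge0$ and
\[
|h(y)-h(x)|\le\tfrac12|y-x|\,(g(x)+g(y))\quad\text{for all }x,y.
\]
In other words, $g/2$ is a gradient of $h$ in the sense of Haj\l asz \cite{hajlasz96}. We use two families of admissible pairs.
\begin{enumerate}
\item[(a)] If $h'$ is nonnegative and convex, then $(h,h')$ is admissible by the trapezoid inequality. This is the family used in \cite{chatterjee07, mackey14}.
\item[(b)] Let $m\ge0$ be even and nondecreasing on $[0,\infty)$, with $m(y)/y$ nonincreasing on $(0,\infty)$. Then $(ym(y),2m(y))$ is admissible. For $0\le x<y$ the condition reduces to $xm(y)\le ym(x)$, and for $x<0<y$ it is immediate.
\end{enumerate}
The first lemma is Chatterjee's symmetrization argument, stated for admissible pairs.

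\begin{lmm}\label{basic}
If $(h,g)$ is admissible on an interval that contains $Y$ a.s., and $\ee|Yh(Y)|<\infty$, then $\ee(Yh(Y))\le\ee(\Delta g(Y))$.
\end{lmm}
\begin{proof}
For bounded measurable $h$, exchangeability and antisymmetry give
\begin{equation}\label{sym}
\ee(Yh(Y))=\ee(Fh(Y))=\tfrac12\ee\bigl((h(Y)-h(Y'))F\bigr).
\end{equation}
By admissibility, this is at most
\[
\tfrac14\ee\bigl(|(Y-Y')F|\,(g(Y)+g(Y'))\bigr)=\ee(\Delta g(Y)).
\]
For unbounded $h$, truncation at $\pm n$ preserves admissibility with the same $g$, and we let $n\to\infty$ by dominated convergence.
\end{proof}
In particular $\ee(Y)=0$ and $\ee(Y^2)\le\ee(\Delta)$. By \eqref{sym}, the latter is an equality for elementary pairs.

\begin{lmm}\label{chain}
Let $y_0<\cdots<y_M$ and $d_i=y_i-y_{i-1}$. Let $r_1,\ldots,r_M$ and $\mu_0,\ldots,\mu_M$ be positive, with $y_i\mu_i=r_i-r_{i+1}$ for all $i$, where terms containing $r_0$ or $r_{M+1}$ are zero. Then there is an elementary pair with $\pp\{X=y_i\}$ proportional to $\mu_i$ and
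\[
\Delta=\frac{r_id_i+r_{i+1}d_{i+1}}{2\mu_i}\quad\text{on }\{X=y_i\}.
\]
\end{lmm}
\begin{proof}
Scale the $r_i$ and $\mu_i$ together so that $\sum\mu_i=1$. Give each of $(y_{i-1},y_i)$ and $(y_i,y_{i-1})$ probability $\varepsilon r_i/d_i$. For small $\varepsilon$, the remaining mass can be put on the diagonal so that both marginals are $\mu$. With $F=(X-X')/\varepsilon$ we get $\ee(F\mid X=y_i)=(r_i-r_{i+1})/\mu_i=y_i$, and $\Delta$ is as stated.
\end{proof}
The following symmetric case will be useful. Let $0<x_0<\cdots<x_N$ and $w_0>\cdots>w_N>w_{N+1}=0$. Put $e_0=2x_0$ and $e_i=x_i-x_{i-1}$. Use the points $\pm x_i$, with $r=w_0$ on the central gap and $r=w_i$ on the gaps $\pm(x_{i-1},x_i)$. Then at $\pm x_i$,
\begin{equation}\label{symchain}
\mu=\frac{w_i-w_{i+1}}{x_i},\qquad \Delta=\frac{x_i(w_ie_i+w_{i+1}e_{i+1})}{2(w_i-w_{i+1})}.
\end{equation}

\pf{Theorem \ref{main}, part $(i)$}
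Changing the signs of $f$ and $F$ preserves $\Delta$ and replaces $B$ by $-B$, so it suffices to treat the upper tail. Fix $A'$ with $\max\{A,0\}<A'<1/2$.

\medskip\noindent{\it Step 1: $\ee|Y|^3<\infty$, and $Y\in I$ a.s.}
Choose $C'$ with $\psi(y)\le A'y^2+C'$ for all $y$. Lemma \ref{basic} and (b), with $m(y)=\min\{|y|,n\}$, give
\[
(1-2A')\,\ee(Y^2m(Y))\le2C'\,\ee|Y|.
\]
Letting $n\to\infty$ proves the first claim.

Suppose that $l$ is finite. For $y<l$ we have
\[
\psi(y)=(l-y)\bigl(A|y|-C/|l|\bigr)<\tfrac12(l-y)|y|.
\]
So for $h(y)=-(l-y)_+^2$, the function $yh-\psi h'$ is positive on $(-\infty,l)$ and zero elsewhere. Its expectation at $Y$ is at most $0$, by (a) and Lemma \ref{basic}. Hence $Y\ge l$ a.s.

On $\{Y=l\}$ we have $\Delta=0$. Thus $F=0$ a.s.\ on $\{Y=l\ne Y'\}$, and by symmetry also on $\{Y'=l\ne Y\}$. Taking $h$ to be the indicator of $\{l\}$ in \eqref{sym} gives $l\,\pp\{Y=l\}=0$. The right endpoint of $I$ is handled by changing signs. This settles the case $t\notin I$, and from now on $t\in I$.

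\medskip\noindent{\it Step 2: $R'$, $R''$ and $R'''$ are positive on $I$.}
If $l$ is finite, then $\rho(x)\to0$ as $x\downarrow l$, since $1/\psi$ is not integrable there. If $l=-\infty$, then $\rho(x)=O(|x|^{-1/A'})$ as $x\to-\infty$, and $1/A'>2$. In both cases $(1+x^2)\rho(x)\to0$ at $l$. Since $x\rho/\psi=-\rho'$, these estimates also show that
\[
J_n(y)=\int_l^y(y-x)^n\frac{\rho(x)}{\psi(x)}\,dx
\]
is finite for $0\le n\le3$. We have $R=J_0/\rho$ and $J_1=yJ_0+\rho$, so
\begin{equation}\label{ode}
\psi R'=1+yR=J_1/\rho.
\end{equation}
For $n=1,2$, integration by parts gives
\[
yJ_n-J_{n+1}=-\int_l^y(y-x)^n\rho'(x)\,dx=-n\int_l^y(y-x)^{n-1}\rho(x)\,dx.
\]
Because $\psi(x)=\psi(y)-\psi'(y)(y-x)+A(y-x)^2$, the last integral equals $\psi J_{n-1}-\psi'J_n+AJ_{n+1}$. Using $J_n'=nJ_{n-1}$, we obtain
\[
\biggl(\frac{J_n}{\psi^n\rho}\biggr)'=\frac{n\psi J_{n-1}+(y-n\psi')J_n}{\psi^{n+1}\rho}=(1-nA)\frac{J_{n+1}}{\psi^{n+1}\rho}.
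\]
As $R'=J_1/(\psi\rho)$ and $A<1/2$, the claim follows.

\medskip\noindent{\it Step 3: the bound $u/(t+u)$.}
For $x\in I$ let
\[
Q_x(y)=2\psi(y)+y(x-y).
\]
This is a quadratic in $y$ with leading coefficient $2A-1<0$. It is positive at $0$ and at $x$, and negative at $l$ if $l$ is finite. So its smaller root lies in $(l,\min\{0,x\})$. For $x=t$ this root is $-u$, and
\[
Q_t(y)=(1-2A)(y+u)(v-y)\quad\text{for some }v>t.
\]
In particular, $s\in I$ whenever $s>-u$.

Let $c=(1-2A)(t+u)(v+u)$, $h(y)=c-(t-y)_+^2$ and $W=cu+yh-\psi h'$. By (a) and Lemma \ref{basic}, $\ee(W(Y))\le cu$. For $y\le t$,
\[
W(y)=c(y+u)-(t-y)Q_t(y)=(y+u)\bigl[c-(1-2A)(t-y)(v-y)\bigr].
\]
The bracket is increasing on $(-\infty,t]$ and vanishes at $-u$, so $W\ge0$ there. For $y\ge t$ we have $W(y)=c(y+u)\ge c(t+u)$. Hence $\pp\{Y\ge t\}\le u/(t+u)$.

\medskip\noindent{\it Step 4: the second bound.}
Fix $z\in I$. Let $h_z$ equal $R$ on $(l,z]$, and equal the second order Taylor polynomial of $R$ at $z$ on $[z,\infty)$. By Step 2, $h_z'$ is positive, increasing and convex. Put
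\[
V_z(y)=1+yh_z(y)-\psi(y)h_z'(y).
\]
The terms here grow at most cubically, so Step 1 and Lemma \ref{basic} give $\ee(V_z(Y))\le1$.

By \eqref{ode}, $V_z=\psi\,(R-h_z)'-y(R-h_z)$ on $I$. Thus $V_z=0$ on $(l,z]$, and $V_z(y)=\frac12\psi(z)R'''(z)(y-z)^2+O((y-z)^3)$ as $y\downarrow z$. On $[z,\infty)$, $V_z$ is a cubic polynomial with leading coefficient $(\frac12-A)R''(z)$. Therefore
\begin{equation}\label{cubic}
V_z(y)=\tfrac12\psi(z)R'''(z)\,(y-z)_+^2+(\tfrac12-A)R''(z)\,(y-z)_+^3.
\end{equation}
This is nonnegative and nondecreasing, so
\begin{equation}\label{markov}
\pp\{Y\ge t\}\le1/V_z(t)\quad\text{for all }z\in(l,t).
\end{equation}
If $s>-u$, take $z=s$. Since $h_s'$ is affine on $[s,t]$ and $(t-s)/2=\psi(t)/t$,
\[
h_s(t)=R(s)+\frac{\psi(t)}t\bigl(R'(s)+h_s'(t)\bigr).
\]
It follows that $V_s(t)=1+tR(s)+\psi(t)R'(s)$, which completes the upper bound.

\medskip\noindent{\it Step 5: optimality.}
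Suppose first that $s\le-u$. Apply Lemma \ref{chain} to the points $-u,t$, with masses $t,u$ and $r_1=tu$. At $-u$ we get $\Delta=u(t+u)/2=\psi(-u)$. At $t$ we get $\Delta=t(t+u)/2\le t(t-s)/2=\psi(t)$. So the bound $u/(t+u)$ is attained.

Now suppose that $s>-u$, and fix $\eta>0$. Since $R'$ is positive and increasing, we can choose $y_1\in(l,\min\{0,s\})$ with $R'(y_1)-R'(l+)\le\eta$. Let $y_0$ be the smaller root of $Q_{y_1}$. Take a partition $y_1<\cdots<y_N=s$, and set $y_{N+1}=t$ and $d_i=y_i-y_{i-1}$. If the partition is fine enough, then for $1\le i\le N$,
\[
R'(y_i)-R'(y_{i-1})\le\eta,\qquad 2\psi(y_i)-y_id_i>0,\qquad 2\psi(y_i)+y_id_{i+1}>0.
\]
Indeed, only $d_1$ and $d_{N+1}$ need not be small. The inequalities involving them follow from the choice of $y_1$ and from $Q_t(s)>0$.

We can therefore define positive $r_1,\ldots,r_{N+1}$, up to a common factor, by
\begin{equation}\label{rec}
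r_i\bigl(2\psi(y_i)-y_id_i\bigr)=r_{i+1}\bigl(2\psi(y_i)+y_id_{i+1}\bigr),\qquad 1\le i\le N.
\end{equation}
With $r_0=r_{N+2}=0$, this also holds for $i=0$, since $Q_{y_1}(y_0)=0$, and for $i=N+1$, since $td_{N+1}=2\psi(t)$. Put
\[
\mu_i=\frac{r_id_i+r_{i+1}d_{i+1}}{2\psi(y_i)},
\]
and choose the common factor so that $\sum\mu_i=1$. Then \eqref{rec} says that $y_i\mu_i=r_i-r_{i+1}$. Lemma \ref{chain} gives an elementary pair with $\Delta=\psi(X)$. From $\ee(X^2)=\ee(\Delta)=A\,\ee(X^2)+C$ we get $\sum r_id_i=\ee(\Delta)=C/(1-A)$.

The function $V_s$ vanishes at $y_0,\ldots,y_N$. Summation by parts gives
\begin{align*}
1-V_s(t)\,\pp\{X=t\}&=\ee\bigl(\psi(X)h_s'(X)-Xh_s(X)\bigr)\\
&=\sum_{i=1}^{N+1}r_i\Bigl[\frac{d_i}2\bigl(h_s'(y_{i-1})+h_s'(y_i)\bigr)-h_s(y_i)+h_s(y_{i-1})\Bigr].
\end{align*}
The last bracket is zero, because $h_s'$ is affine on $[s,t]$. Each of the others is at most $\eta d_i/2$, because $h_s(y_i)-h_s(y_{i-1})\ge d_ih_s'(y_{i-1})$. The sum is thus at most $\eta C/(2-2A)$. Let $\eta\to0$. \hfill$\Box$

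\pf{Theorem \ref{main}, part $(ii)$}
By scaling we may take $t_0=1$. The letter $K$ denotes constants depending only on $\alpha$. Since $\psi(y)\le1+y^\alpha$,
\[
\ee(Y^2)\le\ee(\psi(|Y|))\le1+(\ee(Y^2))^{\alpha/2}.
\]
Hence $\ee|Y|\le K$ and $\ee(\psi(|Y|))\le K$. For $y>0$ put $\lambda(y)=y/\psi(y)$ and $q(y)=y\lambda(y)$. Then $q$ is continuous and increasing, $q(y)\ge y^{2-\alpha}$ for $y\ge1$, and
\begin{equation}\label{slow}
x/y\le\lambda(y)/\lambda(x)\le y/x\quad\text{for }0<x\le y.
\end{equation}
Define $b$ by $q(b)=10$, so that $1<b\le K$, and let
\[
H(y)=\exp\biggl(\int_b^y\lambda(x)\Bigl(1-\frac{10}{q(x)^2}\Bigr)dx\biggr),\qquad y\ge b.
\]

\medskip\noindent{\it Step 1: $(H,\lambda H)$ is admissible on $[b,\infty)$.}
Fix $b\le x<y$, and put
\[
\theta=\frac yx,\qquad k=\frac{y-x}2\min\{\lambda(x),\lambda(y)\},\qquad z=\frac12\log\frac{H(y)}{H(x)}.
\]
Since $H(y)-H(x)=(H(x)+H(y))\tanh z$, it suffices to show that $\tanh z\le k$. We may assume $k<1$. By \eqref{slow}, $\theta-1\le2\theta k/q(x)$, and in particular $\theta\le5/4$. On $[x,y]$ we have $\lambda\le\theta\min\{\lambda(x),\lambda(y)\}$ and $q\le\theta^2q(x)$. Therefore
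\[
\frac zk\le\theta-\frac{10}{\theta^3q(x)^2}\le1+\frac{2\theta k}{q(x)}-\frac{10}{\theta^3q(x)^2}\le1+\frac{k^2}3+\frac{3\theta^5-10}{\theta^3q(x)^2},
\]
where the last step is the arithmetic-geometric mean inequality. As $3(5/4)^5<10$, we get $z\le k+k^3/3\le\tanh^{-1}k$.

\medskip\noindent{\it Step 2: the upper bound.}
For $1\le t\le2b$ the bound is trivial if $K_\alpha$ is large. Let $t>2b$ and $a=t(1-4/q(t))$, so that $b<3t/5\le a<t$. Define
\[
(h(y),g(y))=\begin{cases}
(1,\ \lambda(b))&\text{if $y<b$,}\\
(H(y\wedge a),\ \lambda(y)H(y\wedge a))&\text{if $b\le y<t$,}\\
(H(a),\ 2H(a)/(y-a))&\text{if $y\ge t$.}
\end{cases}
\]
We check admissibility at $x<y$. Both functions are constant on $(-\infty,b]$, and $h$ is constant on $[a,\infty)$. So by Step 1, only the case $b\le x<a<y$ remains. If $y\ge t$, then $h(y)-h(x)\le H(a)\le(y-x)g(y)/2$. If $y<t$, then \eqref{slow} gives
\[
(a-x)g(a)\le(a-x)\frac ya\,g(y)\le(y-x)g(y),
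\]
and the required inequality follows from the one for $x$ and $a$.

The function $yh(y)-\psi(|y|)g(y)$ equals $y-\lambda(b)\psi(|y|)$ for $y<b$ and vanishes on $[b,t)$. For $y\ge t$ it is at least $tH(a)/2$, because $q(y)(1-a/y)\ge4$ there. Lemma \ref{basic} now yields
\[
\tfrac12tH(a)\,\pp\{Y\ge t\}\le\ee|Y|+\lambda(b)\,\ee(\psi(|Y|))\le K.
\]
Finally,
\[
\int_1^t\lambda-\log H(a)=\int_1^b\lambda+\int_a^t\lambda+\int_b^a\frac{10\,dy}{yq(y)}\le10\log b+\frac{4t}a+\frac{10}{2-\alpha}\le K.
\]
This bounds $\pp\{Y\ge t\}$ as required, and the same argument applies to $-Y$.

\medskip\noindent{\it Step 3: the lower bound.}
Use \eqref{symchain} with $x_i=\frac12+i\delta$, where $\delta=(t-\frac12)/N$. Then $e_0=1$ and $e_i=\delta$ for $i\ge1$. Take $w_0=1$ and
\[
w_{i+1}=w_i\,\frac{2-\lambda(x_i)e_i}{2+\lambda(x_i)\delta},\qquad0\le i<N.
\]
Since $\lambda(1/2)\le2^{\alpha-1}<2$, these numbers are positive and decreasing for large $N$. We get $\Delta=\psi(x_i)$ at $\pm x_i$ for $i<N$, and $\Delta=t\delta/2\le\psi(t)$ at $\pm t$ for large $N$. The masses in \eqref{symchain} add up to at most $4$, so $\pp\{X=t\}\ge w_N/(4t)$. As $N\to\infty$,
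\[
w_N\to\Bigl(1-\frac{\lambda(1/2)}2\Bigr)\exp\biggl(-\int_{1/2}^t\lambda\biggr)\ge\frac{1-2^{\alpha-2}}2\exp\biggl(-\int_1^t\lambda\biggr),
\]
where we used $\lambda(y)\le1/y$ for $y\le1$. \hfill$\Box$

\pf{Theorem \ref{main}, part $(iii)$}
The case $p=2$ was noted after Lemma \ref{basic}. Let $p>2$ and assume that $\ee(\Delta^{p/2})<\infty$. We first show that $\ee|Y|^p<\infty$. For $m(y)=\min\{|y|,n\}^{p-2}$, the derivative of $ym(y)$ lies between $0$ and $(p-1)m(y)$. The maximum of $m$ on an interval is at an endpoint, so $(ym,2(p-1)m)$ is admissible. Also $m^{p/(p-2)}\le y^2m$. By Lemma \ref{basic} and H\"older's inequality,
\[
\ee(Y^2m(Y))\le2(p-1)\|\Delta\|_{p/2}\bigl(\ee(Y^2m(Y))\bigr)^{1-2/p}.
\]
Thus $\ee(Y^2m(Y))$ is bounded uniformly in $n$, and $\ee|Y|^p<\infty$.

Let $L=\max\{2,p-1\}$. The pair $(y|y|^{p-2},L|y|^{p-2})$ is admissible, by (b) if $p\le3$ and by (a) if $p\ge3$. Hence
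\[
\ee|Y|^p\le L\,\ee(\Delta|Y|^{p-2})\le L\,\|\Delta\|_{p/2}\,(\ee|Y|^p)^{1-2/p},
\]
which is the stated inequality.

For optimality, fix $\theta>1$ and use \eqref{symchain} with $x_i=\theta^i$ and $w_i=\theta^{(1-p)i}$, $0\le i\le N$. At $\pm x_i$ with $0<i<N$ we have $\mu x_i^p=1-\theta^{1-p}$ and $\Delta=\kappa x_i^2$, where
\[
\kappa=\frac{(1-\theta^{-1})(1+\theta^{2-p})}{2(1-\theta^{1-p})}.
\]
The contributions of $i=0$ and $i=N$ to $\sum\mu|x|^p$ and $\sum\mu\Delta^{p/2}$ do not depend on $N$. So $\ee|X|^p/\ee(\Delta^{p/2})\to\kappa^{-p/2}$ as $N\to\infty$. Now $\kappa\to1/(p-1)$ as $\theta\downarrow1$, and $\kappa\to1/2$ as $\theta\to\infty$. Hence no constant below $L^{p/2}$ is valid.

For $0<p<2$, take $N=1$, $(x_0,x_1)=(1,1+\delta)$ and $(w_0,w_1)=(1+2\delta,1+\delta)$. At $\pm x_0$ we have $\mu=\delta$ and $\Delta=O(1/\delta)$. At $\pm x_1$ we have $\mu=1$ and $\Delta=O(\delta)$. Thus $\ee(\Delta^{p/2})\to0$ as $\delta\to0$, while $|X|\ge1$. \hfill$\Box$

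\pf{Corollary \ref{gauss}}
We first show that
\begin{equation}\label{goal}
\pp\{Y\ge t\}\le\tfrac12e^2\,\tail(t)\quad\text{whenever $\Delta\le1-DY$ for some $D\ge0$.}
\end{equation}
Let $h_z$ and $V_z$ be the functions from Step 4 of part $(i)$, for $\psi\equiv1$. Since $h_z'$ is increasing and $\ee(Y)=0$, we have $\ee(Yh_z'(Y))\ge0$. Hence $\ee(\Delta h_z'(Y))\le\ee(h_z'(Y))$, and \eqref{markov} remains valid. Also $\ee(Y^2)\le1$.

For $t\le3/2$ we use the values
\[
\tail(0.6)>0.274,\quad\tail(1.2)>0.115,\quad\tail(1.5)>0.0668,\quad2e^{-2}<0.271.
\]
For $t\le0.6$, the right side of \eqref{goal} exceeds $1$. On $[0.6,1.2]$, Cantelli's inequality gives $\pp\{Y\ge t\}\le1/(1+t^2)\le1/(2t)$. On $[1.2,1.5]$ we use \eqref{markov} with $V_0(t)=t^2+\sqrt{\pi/8}\,t^3\ge t^2(1+0.6t)$. The functions $2t\tail(t)$ and $t^2(1+0.6t)\tail(t)$ are log-concave, and they exceed $0.271$ at the endpoints of their respective intervals. This proves \eqref{goal} for $t\le3/2$.

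For $t\ge3/2$, put $s=t-2/t>0$ and $w=t^{-2}\le4/9$. We use two classical bounds on Mills' ratio, valid for all positive arguments:
\[
\frac{\tail(s)}{\varphi(s)}\le\frac4{3s+\sqrt{s^2+8}},\qquad\frac{\tail(t)}{\varphi(t)}\ge\frac{t^3+5t}{t^4+6t^2+3}.
\]
The first is due to Sampford \cite{sampford53}, and the second is the fourth convergent of Laplace's continued fraction (see \cite{duembgen10}). For our $s$, the first bound equals $2/(t+s)$. Hence
\[
V_s(t)=2+(t+s)\frac{1-\tail(s)}{\varphi(s)}\ge\frac{t+s}{\varphi(s)}=\frac2{e^2}\cdot\frac{t(1-w)e^{2w}}{\varphi(t)}.
\]
By the second bound, it remains to check that $(1-w)(1+5w)e^{2w}\ge1+6w+3w^2$. Since $e^{2w}\ge1+2w+2w^2+\frac43w^3$, the difference is at least $\frac23w^2(3-w-7w^2-10w^3)$, which is positive for $0<w\le4/9$. This proves \eqref{goal}.

The lower tail bound follows by applying \eqref{goal} to $-Y/\sqrt C$. For the upper tail, note that the pairs in Step 5 of part $(i)$ take values in $(-\infty,t]$, so they satisfy $\Delta\le C+Bt$. Applying \eqref{goal} to them with $D=0$, after scaling, gives $T_{0,B,C}(t)\le\frac12e^2\tail(t/\sqrt{C+Bt})$.

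For the asymptotics, let $A=0$, $B\ge0$ and $Z=\int_I\rho/\psi$. The density of $G$ is $\rho/(Z\psi)$, and l'H\^opital's rule gives $\pp\{G\ge t\}\sim\rho(t)/(Zt)$. With $s$ as in \eqref{su}, $t-s$ stays bounded as $t\to\infty$. So $s/t\to1$, $\psi(s)/\psi(t)\to1$, and
\[
\log\frac{\rho(s)}{\rho(t)}=\int_s^t\frac{x\,dx}{\psi(x)}\to2.
\]
By \eqref{ode}, $1/T_{0,B,C}(t)\sim2tR(s)\sim2tZ/\rho(s)$. Therefore $T_{0,B,C}(t)\sim\frac12e^2\,\pp\{G\ge t\}$. \hfill$\Box$

\end{document}
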